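\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cin}{\mathcal{C}_{\mathrm{in}}}
\newcommand{\Cout}{\mathcal{C}_{\mathrm{out}}}
\newcommand{\CAEL}{\mathcal{C}_{\mathrm{AEL}}}
\newcommand{\dout}{\delta_{\mathrm{out}}}
\newcommand{\ddec}{\delta_{\mathrm{dec}}}
\newcommand{\Sin}{\Sigma_{\mathrm{in}}}
\newcommand{\Enc}{\mathrm{Enc}}

\title{A Short Proof that Expander Codes approach the\\ Generalized Singleton Bound}
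\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jeronimo, Mittal, Srivastava and Tulsiani showed that the Alon--Edmonds--Luby (AEL) construction passes average-radius list decodability from an inner code of constant size to an infinite family of codes. This gave explicit LDPC codes over a constant alphabet that approach the generalized Singleton bound. We prove their theorem in three short paragraphs, using one received word, one left vertex and one second-moment estimate. The same point of view also gives the following.
\begin{itemize}
\item For lists of size $k$, expansion $\lambda=O(\eps\sqrt{\dout}/k)$ is enough, where the original theorem asks for $O(\eps\dout/k^k)$. The inner and outer codes need not be linear.
\item The existence of the inner codes has a half-page proof.
\item The explicit codes can be list decoded in polynomial time without semidefinite programming.
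\end{itemize}
\end{abstract}

\section{Introduction}

A code of block length $n$ over an alphabet $\Sigma$ is a subset $\C\subseteq\Sigma^n$. Its rate is $\rho=\frac1n\log_{|\Sigma|}|\C|$, and its distance is the least fraction $\Delta(h,h')$ of coordinates on which two distinct codewords differ. The Singleton bound limits the distance to $1-\rho+o(1)$. List decoding asks for a similar separation among $k$ codewords at a time.

\paragraph{Generalized Singleton bounds.}
Shangguan and Tamo~\cite{ST20} showed that if no Hamming ball of radius $\beta$ holds $k$ codewords, then $\beta\le\frac{k-1}{k}(1-\rho)+o(1)$. A code approaches this bound in the \emph{average-radius} sense if
\begin{equation}\label{eq:gsb}
\sum_{h\in H}\Delta(g,h)\;\ge\;(|H|-1)(1-\rho-\eps)
\qquad\text{for all } g\in\Sigma^n \text{ and all } H\subseteq\C \text{ with } 1\le |H|\le k .
\end{equation}
Taking $k=\Theta(1/\eps)$ gives list decoding capacity with lists of size $O(1/\eps)$. Random linear codes have this property~\cite{AGL24}. So do folded Reed--Solomon codes~\cite{CZ25}, whose alphabet grows with $n$.

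\paragraph{Expander-based constructions.}
Jeronimo, Mittal, Srivastava and Tulsiani~\cite{JMST25} obtained \eqref{eq:gsb} explicitly over a constant alphabet, by proving a local-to-global theorem for the construction of Alon, Edmonds and Luby~\cite{AEL95}. Jeronimo and Shagrithaya~\cite{JS25} gave another route to the list size bound. They argue by contradiction from the sampling property of the graph, reach alphabet size $2^{\mathrm{poly}(2^k/\eps)}$, and extend the method to general local properties of linear codes.

For additive codes one can also go through subspace designs. Goyal, Guruswami and Hsieh~\cite{GGH26} showed that AEL preserves the subspace design property, which implies \eqref{eq:gsb} by~\cite{CZ25}. Cheng, Wu, Zhang and Zhu~\cite{CWZZ26} brought the alphabet size down to $2^{O(k/\eps^3)}$ with a specially built unbalanced graph, and they report the same bound in concurrent work of Jeronimo. These arguments use linearity, which the local-to-global theorem of~\cite{JMST25} does not assume.

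\subsection{The AEL construction and our results}

The AEL construction writes a word of an outer code $\Cout$ on the left side of a $d$-regular bipartite expander. Each symbol is encoded with an inner code $\Cin$ of length $d$ and spread over the edges, and the edge symbols are then bundled at the right vertices. Section~\ref{sec:prelims} has the formal definitions. Our main purpose is a short proof of the following theorem.

\begin{theorem}[Local-to-global]\label{thm:main}
Let $k\ge1$ and $\eps>0$. Suppose that $\Cin$ is $(\delta_0,k,\eps/2)$ average-radius list decodable with erasures, that $\Cout$ has distance $\dout$, and that $G$ is an $(n,d,\lambda)$-expander with
\[
\lambda\;\le\;\frac{\eps\sqrt{\dout}}{2^{k/2+1}} .
\]
Then $\CAEL$ is $(\delta_0,k,\eps)$ average-radius list decodable with erasures.
\end{theorem}

The main theorem of~\cite{JMST25} (Theorems 1.3 and 3.2 there) has the same conclusion under the stronger hypothesis $\lambda\le\eps\dout/(6k^k)$. A second short argument, Theorem~\ref{thm:hall}, replaces $2^{k/2+1}$ by $2(k+1)$. To our knowledge, the earlier analyses for arbitrary codes and arbitrary spectral expanders all needed $\lambda$ to be exponentially small in $k$.

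We also recover the explicit codes and the decoding guarantee of~\cite[Theorems 1.1 and 1.4]{JMST25}.

\begin{theorem}[Explicit codes]\label{thm:explicit}
For all $\rho,\eps\in(0,1)$ and $k\ge2$, there is an explicit infinite family of $\F_2$-linear codes of rate at least $\rho$ that satisfy \eqref{eq:gsb}. The alphabet has size $2^{O(k^3/\eps^5)}$, and the codes are defined by binary parity checks of weight $O(k^3/\eps^7)$.
\end{theorem}

\begin{theorem}[Decoding]\label{thm:decoding}
With alphabet size $2^{O(k^3/\eps^9)}$ and checks of weight $O(k^3/\eps^{11})$, these codes can also be list decoded from radius $\frac{k-1}{k}(1-\rho-\eps)$ in deterministic time $O_{k,\eps}(1)\cdot n^{O(1)}$. The list has at most $k-1$ codewords.
\end{theorem}

Our alphabet is larger than that of~\cite{CWZZ26}, and faster randomized decoders are known~\cite{ST25,JSi25}. The point here is the brevity of the proofs. Theorem~\ref{thm:main} needs only the definitions and Section~\ref{sec:short}. The other results also use standard expanders and Tanner codes, Hall's theorem, and the singular value decomposition.

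\subsection{An overview of the proofs}

Fix a received word $g$. For a set $B$ of codewords, let $a(B)$ be the fraction of coordinates at which \emph{some} member of $B$ agrees with $g$. Average-radius list decodability, with or without erasures, is equivalent to the inequality
\[
a(H)-\tau\;\ge\;\sum_{h\in H}\big(a(h)-\tau\big),
\]
where $1-\tau$ plays the role of the distance. To prove it, we only have to split $H$ into two or more parts so that the same inequality holds with parts in place of single codewords. A left vertex splits $H$ according to the inner codewords it sees. The inner code gives exactly the required inequality, measured on the neighborhood of that vertex. Expansion supplies a vertex whose neighborhood measures every $a(B)$ accurately.

\paragraph{Relation to earlier proofs.}
Grouping a list by local views and inducting on the groups is the idea of~\cite{JMST25}, who relate it to the work of Gopalan, Guruswami and Raghavendra on interleaved codes~\cite{GGR09}. The inequality above is a rewriting of their Lemma 3.8. They present it as a weaker consequence of their definition, and remark that their induction can be run on it. Using left vertices that sample the whole agreement pattern follows~\cite{JS25}; see also~\cite{GGH26}.

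The saving comes from applying the inner code directly to the sets that define $a(B)$. The proof in~\cite{JMST25} builds a new, partly erased center for each part. It pigeonholes over $k^k$ partitions to find many left vertices that behave alike. It then applies the mixing lemma separately to the erasures and to the common errors of each part. We need none of these steps. We also need no description of agreement patterns by types, local profiles or subspaces, as in~\cite{JS25,GGH26}. Our second argument does without the induction and the sum over all subsets as well.

\section{Preliminaries}\label{sec:prelims}

\subsection{Expanders and codes}

Let $G=(L,R,E)$ be a $d$-regular bipartite graph with $|L|=|R|=n$, and let $A$ be its biadjacency matrix divided by $d$. It is an \emph{$(n,d,\lambda)$-expander} if the second singular value of $A$ is at most $\lambda$. For $w:R\to\R$, write $\mu(w)$ for the average of $w$ over $R$, and $\mu_\ell(w)=(Aw)(\ell)$ for its average over the neighbors of $\ell\in L$. We identify sets with their indicator functions. Applying $A$ to $w-\mu(w)$ gives
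\begin{equation}\label{eq:var}
\E_{\ell\in L}\big(\mu_\ell(w)-\mu(w)\big)^2\;\le\;\lambda^2\,\mathrm{Var}(w).
\end{equation}

A received word $g\in(\Sigma\cup\{\bot\})^n$ may contain erasures, written $\bot$. Then $\Delta(g,h)$ is the fraction of all coordinates $i$ for which $g_i\notin\{\bot,h_i\}$.

\begin{definition}[\cite{JMST25}]\label{def:ar}
A code $\C$ is \emph{$(\delta,k,\eps)$ average-radius list decodable with erasures} if
\[
\sum_{h\in H}\Delta(g,h)\;\ge\;(|H|-1)(\delta-s-\eps)
\]
whenever $H\subseteq\C$, $1\le|H|\le k$, and $g$ has an $s$ fraction of erasures.
\end{definition}

We call a family of linear codes \emph{explicit} if, with the other parameters fixed, generator matrices can be computed in deterministic time $\mathrm{poly}(n)$.

\subsection{Alon--Edmonds--Luby codes}

Order the edges at each vertex of $G$. A labeling $h\in\Sin^E$ then has a \emph{view} $h_v\in\Sin^d$ at each vertex $v$. Take codes $\Cin\subseteq\Sin^d$ and $\Cout\subseteq\Sigma_{\mathrm{out}}^L$, and a bijection $\varphi:\Sigma_{\mathrm{out}}\to\Cin$. Each $x\in\Cout$ determines a labeling $h$ by $h_\ell=\varphi(x_\ell)$. The code $\CAEL\subseteq(\Sin^d)^R$ consists of the resulting words $(h_r)_{r\in R}$, and its rate is the product of the two rates.

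Thus every left view of a codeword lies in $\Cin$, and two distinct codewords have different views at $\dout n$ or more left vertices. A received word $g$ also labels the edges, except for those at erased vertices.

\section{The average-radius bound for AEL codes}\label{sec:main}

\subsection{The local-to-global theorem}\label{sec:short}

Given a received word $g$ of length $n$ and a set $B$ of codewords, put
\[
U(B)=\{i : h_i=g_i\text{ for some }h\in B\},\qquad a(B)=|U(B)|/n .
\]
We write $U(h)$ and $a(h)$ when $B=\{h\}$.

\begin{definition}
A code $\C$ has \emph{$k$-overlap at most $\tau$} if, for every received word $g$ and every $H\subseteq\C$ with $1\le|H|\le k$,
\begin{equation}\label{eq:overlap}
\sum_{h\in H}a(h)\;\le\;a(H)+(|H|-1)\,\tau .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:equiv}
Definition~\ref{def:ar}, its special case $s=0$, and having $k$-overlap at most $\tau=1-\delta+\eps$ are all equivalent.
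\end{lemma}

\begin{proof}
Since $\Delta(g,h)=1-s-a(h)$, Definition~\ref{def:ar} says that $\sum_h a(h)\le(1-s)+(|H|-1)\tau$. This follows from \eqref{eq:overlap}, because $a(H)\le1-s$. Conversely, overwrite $g$ outside $U(H)$ with the symbols of one member of $H$. This removes all erasures and raises $\sum_h a(h)$ by at least $1-a(H)$, so the case $s=0$ gives \eqref{eq:overlap}.
\end{proof}

\begin{lemma}[Splitting]\label{lem:split}
Suppose that for every $g$, every $H\subseteq\C$ with $2\le|H|\le k$ has a partition into $p\ge2$ nonempty parts $B_1,\dots,B_p$ with $\sum_j a(B_j)\le a(H)+(p-1)\tau$. Then $\C$ has $k$-overlap at most $\tau$.
\end{lemma}

\begin{proof}
For $|H|=1$, \eqref{eq:overlap} is an equality. For larger $H$, induction on $|H|$ gives
\[
\sum_{h\in H}a(h)\;\le\;\sum_j a(B_j)+(|H|-p)\tau\;\le\; a(H)+(|H|-1)\tau. \qedhere
\]
\end{proof}

By Lemma~\ref{lem:equiv}, the next statement with $\tau=1-\delta_0+\eps/2$ gives Theorem~\ref{thm:main}, whose hypothesis says that $\gamma\le\eps/2$.

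\begin{theorem}\label{thm:short}
If $\Cin$ has $k$-overlap at most $\tau$, then $\CAEL$ has $k$-overlap at most $\tau+\gamma$, where $\gamma=2^{k/2}\lambda/\sqrt{\dout}$.
\end{theorem}

\begin{proof}
Fix $g$ and $H\subseteq\CAEL$ with $2\le|H|\le k$, and write $a_\ell(B)=\mu_\ell(U(B))$. An indicator has variance at most $1/4$, so \eqref{eq:var} shows that $\sum_{B\subseteq H}(a_\ell(B)-a(B))^2$ has mean at most $2^k\lambda^2/4$ over $\ell\in L$. At least $\dout n$ left vertices see two different views among the members of $H$. One of these vertices $\ell$ therefore satisfies
\begin{equation}\label{eq:typical}
\sum_{B\subseteq H}\big(a_\ell(B)-a(B)\big)^2\;\le\;\gamma^2/4 .
\end{equation}

Let $f_1,\dots,f_p\in\Cin$ be the distinct views of $H$ at $\ell$, so that $p\ge2$, and let $B_j=\{h\in H: h_\ell=f_j\}$. Define a word $g'$ on the edges at $\ell$ by copying $g$ on the edges that go into $U(H)$ and erasing the rest. An $a_\ell(H)$ fraction of $g'$ is unerased, and $f_j$ agrees with $g'$ on every edge that goes into $U(B_j)$. Hence \eqref{eq:overlap} for the inner code gives
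\begin{equation}\label{eq:local}
\sum_{j=1}^p a_\ell(B_j)\;\le\;a_\ell(H)+(p-1)\tau .
\end{equation}

The $p+1$ sets $B_1,\dots,B_p,H$ are distinct. By \eqref{eq:typical} and Cauchy--Schwarz, replacing $a_\ell$ with $a$ in \eqref{eq:local} costs at most $\sqrt{p+1}\cdot\gamma/2\le(p-1)\gamma$. Lemma~\ref{lem:split} now applies with $\tau+\gamma$.
\end{proof}

This completes the proof of the main theorem. The rest of the paper sharpens and applies it.

\subsection{Polynomial dependence on the list size}

The factor $2^{k/2}$ arose because $\ell$ had to sample all the sets $U(B)$. Hall's theorem certifies the lower bounds we need on these sets with only $k^2$ functions. Hall-type and orientation theorems were applied to agreement patterns of Reed--Solomon codes in~\cite{BGM23,AGL24}. We use the standard fractional form, an instance of max-flow min-cut.

\begin{fact}[Hall]\label{fact:hall}
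Let $(U_h)_{h\in H}$ be finitely many subsets of $R$. Let $(x_h)_{h\in H}$ be real demands with $\sum_{h\in B}x_h\le\mu(\bigcup_{h\in B}U_h)$ for all $B\subseteq H$. Then there are functions $w_h:R\to[0,1]$, with $w_h$ supported on $U_h$, such that $\sum_h w_h\le1$ pointwise and $\mu(w_h)\ge x_h$ for every $h$.
\end{fact}

\begin{theorem}\label{thm:hall}
If $\Cin$ has $k$-overlap at most $\tau$, then $\CAEL$ has $k$-overlap at most $\tau+(k+1)\lambda/\sqrt{\dout}$.
\end{theorem}

\begin{proof}
We may assume that $k\ge2$ and $|\CAEL|\ge2$. Fix $g$, and let $\tau^*$ be the least number for which \eqref{eq:overlap} holds for this $g$ and all lists of size at most $k$ in $\CAEL$. Equality holds for some list $H$ of size $m\ge2$. Since $a(H)\le\sum_h a(h)$, we have $\tau^*\ge0$.

For each $u\in H$, give $u$ the demand $a(u)$ and give every other $h\in H$ the demand $a(h)-\tau^*$. A nonempty $B\subseteq H$ has total demand at most $\sum_{h\in B}a(h)-(|B|-1)\tau^*\le a(B)$. So Fact~\ref{fact:hall}, applied to the sets $U(h)$, yields functions $(w_{u,h})_{h\in H}$ that meet these demands.

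Take as test functions the $m^2$ functions $w_{u,h}$ and the indicator of $U(H)$. Their variances sum to at most $1+\sum_{u,h}\mu(w_{u,h})\le m+1$. As before, \eqref{eq:var} gives a vertex $\ell$ that splits $H$ into $p\ge2$ parts $B_j$ and has $\sum_w(\mu_\ell(w)-\mu(w))^2\le(m+1)\lambda^2/\dout$, where $w$ ranges over the test functions.

Pick $u_j\in B_j$ for each $j$. The function $\sum_{h\in B_j}w_{u_j,h}$ is at most $1$ and is supported on $U(B_j)$. Inequality \eqref{eq:local}, whose proof works at any left vertex, therefore gives
\[
\sum_{j=1}^p\sum_{h\in B_j}\mu_\ell(w_{u_j,h})-\mu_\ell(U(H))\;\le\;(p-1)\tau .
\]
The left side involves $m+1$ of the test functions, once each. Replacing $\mu_\ell$ with $\mu$ changes it by at most $(m+1)\lambda/\sqrt{\dout}$, by Cauchy--Schwarz. After the replacement it is at least
\[
\sum_{h\in H}a(h)-(m-p)\tau^*-a(H)\;=\;(p-1)\tau^* .
\]
Dividing by $p-1\ge1$ finishes the proof.
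\end{proof}

\subsection{Explicit codes}

We use two standard ingredients, together with the inner codes of Section~\ref{sec:inner}.

\begin{fact}[Double covers of the graphs in \cite{Alo21}]\label{fact:graphs}
For every even $d\ge4$ and all large $n$, an $(n,d,3/\sqrt d)$-expander can be constructed in deterministic polynomial time.
\end{fact}

\begin{fact}[Tanner codes with Reed--Solomon local codes \cite{SS96,Zem01,RS06}]\label{fact:outer}
There is an absolute constant $c\in(0,1)$ such that the following holds for every $\eta\in(0,1)$ and every finite field $\F$ with $|\F|\ge1/(c\eta^2)$. There is an explicit infinite family of $\F$-linear codes of rate at least $1-\eta$, defined by checks of weight at most $1/(c\eta^2)$, that can be decoded from a $c\eta^2$ fraction of errors in deterministic polynomial time.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Assume $\rho+\eps<1$, since otherwise the full space works. Put $\eta=\eps/5$ and $b=\lceil k/\eta\rceil$. Let $d\ge9(k+1)^2/(c\eta^4)$ be even, and let $N=\lceil(\rho+\eta)bd\rceil$.

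Lemma~\ref{lem:inner} gives an $\F_2$-linear code $\Cin\subseteq(\F_2^b)^d$ of dimension $N$ and $k$-overlap at most $\rho+3\eta$. We find it by exhaustive search, in time independent of $n$. Take $G$ from Fact~\ref{fact:graphs}. Take $\Cout$ from Fact~\ref{fact:outer} over $\F_{2^N}$, which is large enough because $N\ge d$. Let $\varphi$ be $\F_2$-linear.

The rate of $\CAEL$ is at least $(1-\eta)(\rho+\eta)\ge\rho$. Since $\dout\ge c\eta^2$, Theorem~\ref{thm:hall} bounds its $k$-overlap by $\rho+4\eta<\rho+\eps$, and Lemma~\ref{lem:equiv} gives \eqref{eq:gsb}.

The alphabet has size $2^{bd}$. An inner check involves the $bd$ bits at one left vertex. An outer check becomes $N$ binary checks on the bits at $O(\eta^{-2})$ left vertices, so all checks have weight $O(bd/\eta^2)$. The least admissible $d$ gives $bd=O(k^3/\eps^5)$.
\end{proof}

If Theorem~\ref{thm:short} is used in place of Theorem~\ref{thm:hall}, the same proof gives $bd=O(k2^k/\eps^5)$. This is already within the bounds of~\cite[Corollary 3.7]{JMST25}, which are $2^{O(k^{3k}/\eps^9)}$ for the alphabet and $O(k^{2k}/\eps^{11})$ for the checks.

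\begin{corollary}
There are explicit LDPC codes of rate at least $\rho$, over an alphabet of size $2^{O(1/\eps^8)}$, with $O(1/\eps)$ codewords in every ball of radius $1-\rho-\eps$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:explicit} with $\eps/2$ and $k=\lceil2/\eps\rceil$. Any $k$ codewords have average distance more than $1-\rho-\eps$ from any center.
\end{proof}

\section{Inner codes approaching the generalized Singleton bound}\label{sec:inner}

The inner codes in~\cite{JMST25} come from applying the theorems of~\cite{AGL24} or~\cite{CZ25} to every puncturing of a code. The splitting lemma gives a direct proof. Its first half is the known union bound for random subspace designs~\cite{GX13,BCDZ25}, and its second half is the affine partition argument of Chen and Zhang~\cite{CZ25}.

\begin{lemma}\label{lem:inner}
Let $k\ge2$ and $N,b,d\ge1$ be integers with $\tau:=\frac{N}{bd}+\frac kb<1$. There is an injective linear map $\F_2^N\to(\F_2^b)^d$ whose image has $k$-overlap at most $\tau$.
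\end{lemma}

\begin{proof}
Choose linear maps $\Enc_1,\dots,\Enc_d:\F_2^N\to\F_2^b$ independently and uniformly. We claim that, with positive probability,
\begin{equation}\label{eq:design}
\frac1d\sum_{i=1}^d\dim(V\cap\ker\Enc_i)\;\le\;\tau\dim V
\qquad\text{for every subspace $V$ with }\dim V<k .
\end{equation}
A violation consists of a subspace $V$ of dimension $1\le v<k$ and subspaces $V_i\subseteq V$ of total dimension more than $\tau dv$, with $\Enc_i(V_i)=0$ for all $i$. There are at most $2^{Nv+v^2d}$ choices of these subspaces. Each choice is a violation with probability at most $2^{-b\tau dv}=2^{-Nv-kdv}$. The total is at most $\sum_{v=1}^{k-1}2^{-(k-v)vd}\le\sum_{v=1}^{k-1}2^{-v}<1$.

Fix maps that satisfy \eqref{eq:design}. The case $\dim V=1$ shows that $x\mapsto(\Enc_i(x))_{i}$ is injective, so we identify codewords with messages. Given $g$ and $H$ with $2\le|H|\le k$, choose an affine basis $x_1,\dots,x_p\in H$ of the affine hull of $H$. Then $p\ge2$, and the differences of points of $H$ span a space $V$ of dimension $p-1$. Let $B_j$ consist of the points of $H$ that lie in the affine hull of $x_1,\dots,x_j$ but not in that of $x_1,\dots,x_{j-1}$. Points taken from different parts are affinely independent.

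Suppose a coordinate $i\in U(H)$ lies in exactly $t$ of the sets $U(B_j)$. Then $\Enc_i$ takes the value $g_i$ at $t$ affinely independent points of $H$, so $t\le1+\dim(V\cap\ker\Enc_i)$. Summing over $i\in U(H)$ and using \eqref{eq:design} gives $\sum_j a(B_j)\le a(H)+(p-1)\tau$. Now apply Lemma~\ref{lem:split}.
\end{proof}

\section{Spectral decoding up to the generalized Singleton bound}\label{sec:decoding}

Nothing above depends on this section. The decoder of~\cite{JMST25} uses the Sum-of-Squares hierarchy, and the later ones use weak regularity~\cite{ST25,JSi25}. Like the latter, we list decode at every left vertex and then choose among the local candidates. We make the choice by subspace enumeration~\cite{Kol10,ABS10}.

\begin{theorem}\label{thm:algo}
Fix $k\ge2$, $\gamma\in(0,1)$, and an inner code of $k$-overlap at most $\tau\le1$. Suppose that $\Cout$ can be decoded from a $\ddec$ fraction of errors in deterministic polynomial time, and that $0<\lambda\le\gamma^2\ddec/(64k)$. Given $g\in(\Sin^d)^R$, one can find all codewords of $\CAEL$ within distance $\frac{k-1}{k}(1-\tau)-\gamma$ of $g$ in deterministic polynomial time.
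\end{theorem}

The condition on $\lambda$ is incomparable with the one for the general decoder in~\cite{JMST25}: it is better in $k$ and worse in the gap $\gamma$. It suffices for explicit codes with their parameters. The following lemma comes from an argument of Barak, Raghavendra and Steurer~\cite{BRS11}, as adapted in~\cite{BHSV25,AHRS25}. We include a proof.

\begin{lemma}\label{lem:rank}
If $0\le M\le A$ entrywise, then the $t$-th singular value $\sigma$ of $M$ satisfies $\sigma^2\le\lambda+1/t$.
\end{lemma}

\begin{proof}
Arrange the top $t$ left and right unit singular vectors as the columns of two matrices, with rows $x_\ell,y_r\in\R^t$. Then $\sum_\ell x_\ell x_\ell^{\mathsf T}=\sum_r y_ry_r^{\mathsf T}=I_t$, and $\sigma t\le\sum_{\ell,r}M_{\ell r}\langle x_\ell,y_r\rangle$. Omit zero rows from all sums, and put $P_\ell=x_\ell x_\ell^{\mathsf T}/|x_\ell|$ and $Q_r=y_ry_r^{\mathsf T}/|y_r|$. By Cauchy--Schwarz,
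\[
(\sigma t)^2\;\le\;\Big(\sum_{\ell,r}A_{\ell r}|x_\ell||y_r|\Big)\Big(\sum_{\ell,r}A_{\ell r}\langle P_\ell,Q_r\rangle\Big).
\]
The first factor is at most $t$, since $A$ has norm $1$. We have $\sum_\ell\|P_\ell\|_F^2=\sum_r\|Q_r\|_F^2=t$, so expansion bounds the second factor by $\lambda t+\frac1n\|\sum_\ell P_\ell\|_F\|\sum_r Q_r\|_F$. Finally, by AM--GM and symmetry,
\[
\Big\|\sum_\ell P_\ell\Big\|_F^2=\sum_{\ell,\ell'}\frac{\langle x_\ell,x_{\ell'}\rangle^2}{|x_\ell||x_{\ell'}|}\;\le\;\sum_{\ell}\sum_{\ell'}\frac{\langle x_\ell,x_{\ell'}\rangle^2}{|x_\ell|^2}\;\le\;n,
\]
and likewise for the $Q_r$. Thus $(\sigma t)^2\le t(\lambda t+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Put $\theta=(1+(k-1)\tau)/k\ge\tau$. We seek the codewords $h$ with $a(h)\ge\theta+\gamma$. Functions on $L$ and $R$ carry the norm $\|z\|^2=\E z^2$. The algorithm has three steps.
\begin{enumerate}
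\item At each $\ell$, list the inner codewords $f_{\ell,1},f_{\ell,2},\dots$ that agree with $g$ on more than a $\theta$ fraction of the edges at $\ell$. By \eqref{eq:overlap} there are at most $k-1$ of these candidates. For $1\le i<k$, let $M_i(\ell,r)$ be $1/d$ times the number of edges from $\ell$ to $r$ on which $f_{\ell,i}$ agrees with $g$. The row is zero if $f_{\ell,i}$ does not exist.

\item By Lemma~\ref{lem:rank}, at most $\lceil1/\lambda\rceil$ singular values of $M_i$ exceed $\sqrt{2\lambda}$. Use an approximate singular value decomposition to compute a subspace $W_i$ of at most this dimension, such that $M_iw$ is within $\frac32\sqrt\lambda$ of $W_i$ whenever $\|w\|\le1$. The slack between $\sqrt2$ and $\frac32$ absorbs the numerical error. Let $Z_i$ be a $\frac12\sqrt\lambda$-net of the unit ball of $W_i$, of size $(1/\lambda)^{O(1/\lambda)}$.

\item For each tuple $(z_1,\dots,z_{k-1})\in Z_1\times\dots\times Z_{k-1}$, select at each $\ell$ the candidate $f_{\ell,i}$ with the largest $z_i(\ell)$, or any inner codeword if there is no candidate. Apply $\varphi^{-1}$ and the outer decoder. Keep the resulting codeword $h$ if $a(h)\ge\theta+\gamma$.
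\end{enumerate}
The number of tuples does not depend on $n$, so the algorithm runs in polynomial time.

Suppose $a(h)\ge\theta+\gamma$. Put $T=U(h)$, and define scores $S_i=M_i\mathbf 1_T$. Since $\|S_i\|\le1$, some tuple has $\|z_i-S_i\|\le2\sqrt\lambda$ for every $i$. Call $\ell$ \emph{good} if $\mu_\ell(T)>\theta+\gamma/2$ and $|z_i(\ell)-S_i(\ell)|\le\gamma/4$ for all $i$. By \eqref{eq:var} and Markov's inequality, the fraction of left vertices that are not good is at most
\[
\frac{\lambda^2}{\gamma^2}+(k-1)\frac{64\lambda}{\gamma^2}\;\le\;\ddec .
\]

Let $\ell$ be good. The view $h_\ell$ agrees with $g$ on every edge into $T$, so it is a candidate, and its score is $\mu_\ell(T)>\tau+\gamma/2$. Any other candidate $f$ scores only on edges where it agrees with $h_\ell$. These form at most a $\tau$ fraction, by \eqref{eq:overlap} with center $h_\ell$ and list $\{h_\ell,f\}$. So Step 3 selects $h_\ell$ at every good vertex, and the outer decoder recovers $h$.
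\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decoding}]
In the proof of Theorem~\ref{thm:explicit}, take $d=O(k^2/\eps^8)$ large enough that also $3/\sqrt d\le c\eta^4/(64k)$. This gives the stated alphabet size and check weight. Theorem~\ref{thm:algo} applies with $\tau=\rho+3\eta$, $\gamma=\eta$ and $\ddec=c\eta^2$. Its radius is at least $\frac{k-1}{k}(1-\rho-\eps)$, because $\frac{k-1}{k}\cdot2\eta\ge\eta$, and we discard any codewords beyond that distance. The $k$-overlap of $\CAEL$ is at most $\rho+4\eta<\rho+\eps$, so at most $k-1$ codewords remain.
\end{proof}

\begin{thebibliography}{CWZZ26}
\small

\bibitem[ABS10]{ABS10} S.~Arora, B.~Barak, and D.~Steurer. Subexponential algorithms for unique games and related problems. \emph{FOCS}, 2010.

\bibitem[AEL95]{AEL95} N.~Alon, J.~Edmonds, and M.~Luby. Linear time erasure codes with nearly optimal recovery. \emph{FOCS}, 1995.

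\bibitem[AGL24]{AGL24} O.~Alrabiah, V.~Guruswami, and R.~Li. Randomly punctured Reed--Solomon codes achieve list-decoding capacity over linear-sized fields. \emph{STOC}, 2024.

\bibitem[AHRS25]{AHRS25} P.~Anderson, S.~B. Hopkins, A.~Rajaraman, and D.~Steurer. Faster MAX-CUT on bounded threshold rank graphs. arXiv:2511.11499, 2025.

\bibitem[Alo21]{Alo21} N.~Alon. Explicit expanders of every degree and size. \emph{Combinatorica}, 41, 2021.

\bibitem[BCDZ25]{BCDZ25} J.~Brakensiek, Y.~Chen, M.~Dhar, and Z.~Zhang. From random to explicit via subspace designs with applications to local properties of linear codes. Preprint, 2025.

\bibitem[BGM23]{BGM23} J.~Brakensiek, S.~Gopi, and V.~Makam. Generic Reed--Solomon codes achieve list-decoding capacity. \emph{STOC}, 2023.

\bibitem[BHSV25]{BHSV25} R.-D. Buhai, Y.~Hua, D.~Steurer, and A.~V\'ari-Kakas. Finding colorings in one-sided expanders. \emph{FOCS}, 2025.

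\bibitem[BRS11]{BRS11} B.~Barak, P.~Raghavendra, and D.~Steurer. Rounding semidefinite programming hierarchies via global correlation. \emph{FOCS}, 2011.

\bibitem[CWZZ26]{CWZZ26} K.~Cheng, R.~Wu, Z.~Zhang, and J.~Zhu. Alphabet-efficient subspace design codes via dimension-free adaptive sampling. arXiv:2612.28872, 2026.

\bibitem[CZ25]{CZ25} Y.~Chen and Z.~Zhang. Explicit folded Reed--Solomon and multiplicity codes achieve relaxed generalized Singleton bounds. \emph{STOC}, 2025.

\bibitem[GGH26]{GGH26} R.~Goyal, V.~Guruswami, and J.-T. Hsieh. Explicit constant-alphabet subspace design codes. arXiv:2604.15218, 2026.

\bibitem[GGR09]{GGR09} P.~Gopalan, V.~Guruswami, and P.~Raghavendra. List decoding tensor products and interleaved codes. \emph{STOC}, 2009.

\bibitem[GX13]{GX13} V.~Guruswami and C.~Xing. List decoding Reed--Solomon, algebraic-geometric, and Gabidulin subcodes up to the Singleton bound. \emph{STOC}, 2013.

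\bibitem[JMST25]{JMST25} F.~G. Jeronimo, T.~Mittal, S.~Srivastava, and M.~Tulsiani. Explicit codes approaching generalized Singleton bound using expanders. \emph{STOC}, 2025. arXiv:2502.07308.

\bibitem[JS25]{JS25} F.~G. Jeronimo and N.~Shagrithaya. Probabilistic guarantees to explicit constructions: local properties of linear codes. arXiv:2510.06185, 2025.

\bibitem[JSi25]{JSi25} F.~G. Jeronimo and A.~Singh. List decoding expander-based codes via fast approximation of expanding CSPs: I. arXiv:2509.05203, 2025.

\bibitem[Kol10]{Kol10} A.~Kolla. Spectral algorithms for unique games. \emph{CCC}, 2010.

\bibitem[RS06]{RS06} R.~M. Roth and V.~Skachek. Improved nearly-MDS expander codes. \emph{IEEE Trans. Inform. Theory}, 52, 2006.

\bibitem[SS96]{SS96} M.~Sipser and D.~A. Spielman. Expander codes. \emph{IEEE Trans. Inform. Theory}, 42, 1996.

\bibitem[ST20]{ST20} C.~Shangguan and I.~Tamo. Combinatorial list-decoding of Reed--Solomon codes beyond the Johnson radius. \emph{STOC}, 2020.

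\bibitem[ST25]{ST25} S.~Srivastava and M.~Tulsiani. List decoding expander-based codes up to capacity in near-linear time. arXiv:2504.20333, 2025.

\bibitem[Z\'em01]{Zem01} G.~Z\'emor. On expander codes. \emph{IEEE Trans. Inform. Theory}, 47, 2001.

\end{thebibliography}

\end{document}
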